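# The homotopy theory of higher categories in a variety of algebras

Claude

*Autonomous unpublished manuscript*

## Introduction

### General presentation

Small categories model all homotopy types. This theorem of Quillen, refined by Thomason [Th], is the starting point of the homotopy theory of *Pursuing Stacks* [Gr]. Chiche [Ch] extended it to strict 2-categories, and Gagna [Ga] to strict $n$-categories. The corresponding model structures have recently been constructed in all dimensions [OAI].

Algebraic structure can destroy this phenomenon. Strict ω-categories in abelian groups are only chain complexes [Bo]. By Loday's theorem [Lo], $n$-fold categories in groups model only the $n$-truncated simplicial groups. In these examples, unlike in Thomason's theory, categorical dimension bounds homotopical dimension. We determine exactly which algebraic structures cause this collapse.

The usual explanation is invertibility. The simplicial algebras of a variety are all Kan complexes exactly when the variety has a Maltsev term [CKP]. Its internal categories are all groupoids exactly when it is congruence $m$-permutable for some $m$ [MRV]. Strict higher groupoids, in turn, realize very few homotopy types [Si, Ar]. This says nothing about convex sets or inverse semigroups, whose internal categories need not be groupoids.

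We show that the true boundary is the existence of a *Taylor term*, the weakest non-trivial system of identities that idempotent operations can satisfy. Taylor [Ta] proved that such a term forces fundamental groups to be abelian. Larose and Zádori [LZ] proved that a finite connected poset with a Taylor operation is weakly contractible. Meyer [Me] proved the analogue for finite simplicial complexes and deduced a dichotomy for their Hom complexes. These are the closest antecedents of our results. The objects considered here are arbitrary simplicial sets and higher categories, and they are usually far from contractible.

### Presentation of the results

Let $\mathcal V$ be a variety of algebras. A space is *$n$-truncated* if its homotopy groups vanish above degree $n$ at every base point. All $n$-categories and ω-categories are strict. We write $\Pi C$ for the strict ω-groupoid obtained by inverting all the cells of $C$.

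#### The dichotomy

**Theorem 1.** *For every variety $\mathcal V$ and every integer $n\ge1$, the following conditions are equivalent.*

1. *$\mathcal V$ has a Taylor term.*
2. *For every simplicial $\mathcal V$-algebra $X$, the map $X\to\operatorname{cosk}_{n+1}X$ is an $n$-th Postnikov section.*
3. *A simplicial $\mathcal V$-algebra is weakly equivalent to the nerve of an $n$-fold category in $\mathcal V$ if and only if it is $n$-truncated.*
4. *For every $n$-category $C$ in $\mathcal V$, the functor $C\to\Pi C$ is a Thomason equivalence.*
5. *For every ω-category $C$ in $\mathcal V$, the functor $C\to\Pi C$ is a Thomason equivalence.*
6. *Every component of the nerve of an ω-category in $\mathcal V$ is weakly equivalent to a product of Eilenberg–Mac Lane spaces.*

*If these conditions fail, every non-empty homotopy type is a retract of the nerve of an ordered $\mathcal V$-algebra.*

There is thus no intermediate behaviour between the theories of Dold–Kan and Loday and that of Thomason.

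#### A Dold–Kan theorem

On the Taylor side, the homotopy theory of $n$-categories is described completely. Let $\lambda C$ be the chain complex generated by the cells of $C$, with composites turned into sums.

**Theorem 2.** *If a connected ω-category $C$ has a Taylor operation, then*
$$NC\simeq\prod_{m\ge1}K(H_m(\lambda C),m).$$
*If $\mathcal V$ has a Taylor term and $1\le n\le\omega$, then $n$-categories and $n$-groupoids in $\mathcal V$ have equivalent homotopy theories. The homotopy theory of the pointed connected ones is that of chain complexes of abelian group objects of $\mathcal V$ concentrated in degrees $1$ to $n$.*

#### Homotopy groups without the Kan condition

Both results rest on a substitute for Moore's theorem that simplicial groups are Kan complexes.

**Theorem 3.** *Let $X$ be a connected simplicial set with a Taylor operation. For every $m\ge1$, the group $\pi_m(X)$ is generated by the spheres formed by two $m$-simplices with the same boundary.*

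### Plan

Chapter 1 introduces Taylor operations and the translations they define. In Chapter 2 we show that horns can be filled after a translation, deduce Theorem 3, and treat $n$-fold categories. Chapter 3 contains the proofs of Theorems 2 and 1.

Our horn filling adapts Moore's algorithm. The device of using the $i$-th Taylor identity to act on the $i$-th argument, for each $i$ in turn, is familiar from commutator theory [KS, Mo].

## 1. Equational formalism

### 1.1. Basic definitions

Varieties are finitary and one-sorted. A $\mathcal V$-object can be defined in any category with finite products, and functors preserving finite products preserve $\mathcal V$-objects. An $n$-category in $\mathcal V$ is the same thing as a $\mathcal V$-object in $n$-categories, and likewise for the other structures considered. Weak equivalences of $\mathcal V$-objects are detected on underlying objects.

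**Definition 1.1.1.** A *Taylor operation* on an object $X$ is a morphism $t:X^k\to X$ with the following properties.

* It is idempotent: $t(x,\dots,x)=x$.
* For each $i\in\{1,\dots,k\}$ it satisfies an identity
$$t(u_1,\dots,u_k)=t(v_1,\dots,v_k),\tag{$T_i$}$$
where all $u_\nu$ and $v_\nu$ are among two variables $x,y$, with $u_i=x$ and $v_i=y$.

A *Taylor term* of $\mathcal V$ is a term satisfying such identities in $\mathcal V$.

Once $i$ is fixed, $u_\nu(a,b)$ and $v_\nu(a,b)$ denote the results of substituting $a$ for $x$ and $b$ for $y$.

**Examples 1.1.2.** Maltsev operations, majority operations and commutative idempotent binary operations are Taylor operations. So groups, rings, lattices and convex sets have Taylor terms.

Inverse semigroups have the Taylor term
$$t(x_1,x_2,x_3,x_4)=\Big(\prod_\nu x_\nu x_\nu^{-1}\Big)\,x_1x_2^{-1}x_3\,\Big(\prod_\nu x_\nu^{-1}x_\nu\Big).$$
Indeed, idempotents commute, so $t(x,y,y,y)=t(y,y,x,y)=t(x,x,x,y)=t(x,y,y,x)$.

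Sets, semigroups and monoids have no Taylor term.

We shall use the following theorem only to prove the converse implications of Theorem 1.

**Theorem 1.1.3** (Taylor [Ta, Corollary 5.3]). *If $\mathcal V$ has no Taylor term, there is a clone homomorphism from the idempotent terms of $\mathcal V$ to the projections. That is, one can assign to each idempotent term in $x_1,\dots,x_l$ one of these variables, compatibly with the identities of $\mathcal V$ and with substitution, each variable being assigned to itself.*

### 1.2. Translations and homotopy

By idempotence, a Taylor operation on a simplicial set restricts to each connected component. Until the end of this section, $X$ is a connected simplicial set with a Taylor operation $t$. The next lemma is Taylor's argument for the fundamental group.

**Lemma 1.2.1.** *The group $\pi_1(X)$ is abelian and acts trivially on every $\pi_m(X)$. Thus every map $f:S^m\to|X|$ has a well-defined class $[f]\in\pi_m(X)$. There are endomorphisms $r_1,\dots,r_k$ of $\pi_m(X)$ such that*
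$$[t(f_1,\dots,f_k)]=\sum_i r_i[f_i],\qquad \sum_i r_i=1.$$

*Proof.* Choose a vertex as base point. Then $t$ is a pointed map. Let $r_i$ be the restriction of $t_*:\pi_m(X)^k\to\pi_m(X)$ to the $i$-th factor. By idempotence, every $\gamma$ is the product of the pairwise commuting elements $r_i\gamma$.

Let $\alpha\in\pi_1(X)$ and $\gamma\in\pi_m(X)$, with $m\ge1$. For $\nu\ne i$, the element $r_\nu\alpha$ acts trivially on $r_i\gamma$, because this is already so in $X^k$. The identity $(T_i)$, evaluated at $(x,y)=(\alpha,1)$, shows that $r_i\alpha$ lies in the subgroup generated by the $r_\nu\alpha$ with $\nu\ne i$. So it too acts trivially on $r_i\gamma$. Hence $\alpha$ acts trivially on $\gamma$, and the assertions follow. ∎

**Definition 1.2.2.** A *translation of index $i$ over $\Delta^N$* is given by simplices $\tau_\nu:\Delta^N\to X$ for $\nu\neq i$, called its *parameters*. It sends a map $f:K\to X$, where $K$ is any simplicial subset of $\Delta^N$, to
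$$Tf=t(\tau_1|_K,\dots,\tau_{i-1}|_K,\ f,\ \tau_{i+1}|_K,\dots,\tau_k|_K).$$
For a word $w=(i_1,\dots,i_l)$ in $\{1,\dots,k\}$, a *translation of type $w$* is a composite of translations of indices $i_1,\dots,i_l$, applied in that order.

Translations commute with restriction.

**1.2.3.** Put $r_w=r_{i_l}\cdots r_{i_1}$. The parameters of a translation are defined on a simplex, so their restrictions are null-homotopic. Therefore, if $|K|$ is a sphere and $T$ has type $w$,
$$[Tf]=r_w[f].\tag{1}$$
Moreover, for every $l$,
$$\sum_{|w|=l}r_w=1.\tag{2}$$

Two $m$-simplices $\sigma,\sigma'$ are *parallel* if they have the same boundary. They then define a map $\Delta^m\cup_{\partial\Delta^m}\Delta^m\to X$, whose class we write $\delta(\sigma,\sigma')\in\pi_m(X)$. If $T$ is a translation of type $w$ over $\Delta^m$, then $T\sigma$ and $T\sigma'$ are parallel. For the same reason as in (1),
$$\delta(T\sigma,T\sigma')=r_w\,\delta(\sigma,\sigma').\tag{3}$$

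## 2. From simplicial sets to $n$-fold categories

### 2.1. Filling horns

In this section, $X$ is again a connected simplicial set with a Taylor operation.

**Proposition 2.1.1.** *Let $h:\Lambda^m_e\to X$ be a horn and $w$ a word of length $m$. There is a translation $T$ of type $w$ over $\Delta^m$ such that $Th$ extends to $\Delta^m$.*

*Proof.* Write $h_j$, for $j\ne e$, for the faces of $h$. We treat them in the order $0,1,\dots,e-1,m,m-1,\dots,e+1$, using one letter of $w$ for each.

Let $S$ be the set of indices already treated, and let $j$ be the next one. Suppose that $z\in X_m$ satisfies $d_lz=h_l$ for all $l\in S$. At the start, $S$ is empty and $z$ is arbitrary. Given $i$, it suffices to construct a translation $T$ of index $i$ and a simplex $z'$ such that $d_lz'=(Th)_l$ for all $l\in S\cup\{j\}$. We then continue with $Th$ and $z'$.

Let $s=s_j$ if $j<e$, and $s=s_{j-1}$ if $j>e$. Put
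$$a=s\,d_jz,\qquad b=s\,h_j.$$
Then $d_ja=d_jz$ and $d_jb=h_j$.

We claim that $d_la=d_lb$ for $l\in S$. By the chosen order, $d_ls$ is $d_l$ followed by a degeneracy if $l<j$, and $d_{l-1}$ followed by a degeneracy if $l>j$. In the first case, $d_ld_jz=d_{j-1}h_l=d_lh_j$. In the second, $d_{l-1}d_jz=d_jh_l=d_{l-1}h_j$. This proves the claim.

With the notation of $(T_i)$, let $T$ have parameters $\tau_\nu=v_\nu(a,b)$. Put
$$z'=t(z_1,\dots,z_k),\qquad z_i=z,\qquad z_\nu=u_\nu(a,b)\quad(\nu\ne i).$$
For $l\in S$ and $\nu\ne i$, we have $d_lz_\nu=d_l\tau_\nu$ by the claim. Since also $d_lz_i=h_l$, we get $d_lz'=(Th)_l$. Finally, $(T_i)$ gives
$$d_jz'=t\big(u(d_jz,h_j)\big)=t\big(v(d_jz,h_j)\big)=(Th)_j.\qquad∎$$

For $K\subset L\subset\Delta^N$, we say that $L$ *collapses* to $K$ if $L$ is obtained from $K$ by successively adding faces of $\Delta^N$, each of which meets the preceding complex in a horn.

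**Corollary 2.1.2.** *If $L$ collapses to $K$, there is an integer $l$ with the following property. For every $f:K\to X$ and every word $w$ of length $l$, there is a translation $T$ of type $w$ over $\Delta^N$ such that $Tf$ extends to $L$.*

*Proof.* By induction, we may assume that $L=K\cup\sigma$ and that $K\cap\sigma$ is a horn of $\sigma$. Apply Proposition 2.1.1 to $f|_{K\cap\sigma}$. Then extend the parameters from $\sigma$ to $\Delta^N$ by composing with an order-preserving retraction $\Delta^N\to\sigma$. ∎

### 2.2. Parallel simplices

*Proof of Theorem 3.* Let $H\subset\pi_m(X)$ be the subgroup generated by the classes $\delta(\sigma,\sigma')$.

A finite simplicial complex with totally ordered vertices defines a simplicial subset of a standard simplex. Call a triangulation $K$ of $S^m$ *good* if, for every total order on its vertices, the class of every map $K\to X$ lies in $H$.

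*The boundary of the $(m+1)$-simplex is good.* Let $f:\partial\Delta^{m+1}\to X$, and let $w$ be a word of length $m+1$. By Proposition 2.1.1, there is a translation $T$ of type $w$ such that the restriction of $Tf$ to $\Lambda^{m+1}_0$ has a filler $z$. The simplices $(Tf)_0$ and $d_0z$ are parallel, and
$$r_w[f]=[Tf]=\pm\,\delta\big((Tf)_0,d_0z\big)\in H.$$
By (2), $[f]\in H$.

*A stellar subdivision of a good triangulation is good.* Let $K'$ be the stellar subdivision of a good $K$ at a face $F$, with new vertex $c$. Fix a total order on the vertices of $K'$. Let $L$ be the union of $K$ and the cone with apex $c$ on the closed star of $F$. This star is contractible, so the inclusion $K\subset L$ is a homotopy equivalence.

The complex $K'$ consists of the faces of $L$ that do not contain $F$. The other faces come in pairs $F\cup\rho$ and $\{c\}\cup F\cup\rho$, where $\rho$ runs over the link of $F$, including $\rho=\emptyset$. Add the simplices $\{c\}\cup F\cup\rho$ to $K'$ in order of increasing dimension. Each meets the preceding complex in the horn formed by its facets containing $c$. So $L$ collapses to $K'$.

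Let $f:K'\to X$, and let $l$ be as in Corollary 2.1.2. For each word $w$ of length $l$, some translate $Tf$ of type $w$ extends to a map $g:L\to X$. Then $r_w[f]=\pm[g|_K]\in H$. By (2), $[f]\in H$.

Barycentric subdivision is a sequence of stellar subdivisions, so all iterated barycentric subdivisions of $\partial\Delta^{m+1}$ are good. Since $\operatorname{Ex}^\infty X$ is a Kan complex, every element of $\pi_m(X)$ is the class of a map $\operatorname{Sd}^r\partial\Delta^{m+1}\to X$ for some $r$. Hence $H=\pi_m(X)$. ∎

**Corollary 2.2.1.** *Let $X$ be a simplicial set with a Taylor operation.*

(a) *If $m\ge1$ and the $m$-simplices of $X$ are determined by their boundaries, then $\pi_m(X)=0$ at every base point. In particular, the nerve of a category with a Taylor operation is $1$-truncated.*

(b) *For every $n\ge0$, the map $X\to\operatorname{cosk}_{n+1}X$ is an $n$-th Postnikov section.*

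*Proof.* For (a), apply Theorem 3 to each component.

For (b), the map is an isomorphism on $(n+1)$-skeleta, hence on $\pi_m$ for $m\le n$. Its target has a Taylor operation, because $\operatorname{cosk}_{n+1}$ preserves products.

Let $\sigma,\sigma'$ be parallel $m$-simplices of the target, with $m>n$. In the boundary of $s_m\sigma$, replace the last face by $\sigma'$. The resulting map from $\partial\Delta^{m+1}$ has a filler, which is a homotopy from $\sigma$ to $\sigma'$ relative to the boundary. So $\delta(\sigma,\sigma')=0$, and Theorem 3 applies. ∎

**Example 2.2.2.** The lax nerve of [Ch, §2.2] is defined on 2-categories and *lax* functors, and preserves products. Its $m$-simplices are determined by their boundaries for $m\ge3$. So a 2-category is a homotopy 2-type as soon as it has a Taylor operation given by a lax functor.

### 2.3. A Loday theorem

We identify an $n$-fold category with a functor $C:(\Delta^{op})^{\times n}\to\mathrm{Set}$ which, in each variable separately, is the nerve of a category. Its *nerve* is its diagonal.

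**Lemma 2.3.1.** *In a category with a Taylor operation, suppose that $gf=g'f$. For every $i$, there are arrows $\psi_\nu$, for $\nu\ne i$, such that*
$$t(\psi_1,\dots,g,\dots,\psi_k)=t(\psi_1,\dots,g',\dots,\psi_k),$$
*where $g$ and $g'$ occupy the $i$-th place.*

*Proof.* Let $1$ be the identity of the target of $f$, and put $\psi_\nu=v_\nu(f,1)$. Compose the equality $t(u(f,1))=t(v(f,1))$ with $t(1,\dots,g,\dots,1)$. This gives
$$t\big(u_1(f,1),\dots,gf,\dots,u_k(f,1)\big)=t(\psi_1,\dots,g,\dots,\psi_k).$$
The left side does not change when $g$ is replaced by $g'$. ∎

**Theorem 2.3.2.** *The nerve of an $n$-fold category $C$ with a Taylor operation is $n$-truncated.*

*Proof.* We may assume that $C$ is connected. By Theorem 3, it suffices to show that $\delta(\sigma,\sigma')=0$ for parallel $\sigma,\sigma'\in C_{m,\dots,m}$ with $m>n$.

Call a tuple $e=(e_1,\dots,e_n)$ of subsets of $[m]$, each with one or two elements, a *cube*. Write $\sigma(e)$ for the restriction of $\sigma$ to $e$. These restrictions determine $\sigma$. Call $e$ *bad* if $\sigma(e)\ne\sigma'(e)$. We argue by induction on the number of bad cubes. If there are none, then $\sigma=\sigma'$.

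Otherwise, choose a bad cube $e$ with as few entries as possible of the form $\{a,b\}$ with $0<a<b$. It has at least one such entry. Indeed, if it had none, each $e_j$ would contain at most one non-zero element. As $m>n$, some element of $[m]$ would then lie in no $e_j$. So $e$ would lie in a proper face of the diagonal simplex, where $\sigma$ and $\sigma'$ agree.

Let $e_j=\{a,b\}$ be such an entry. By minimality, replacing it by $\{0,a\}$ or by $\{0,b\}$ gives cubes that are not bad. Consider the category obtained from $C$ by fixing the degree $|e_l|-1$ in each direction $l\ne j$. In it, the arrows $g=\sigma(e)$ and $g'=\sigma'(e)$ satisfy $gf=g'f$, where $f$ is the common arrow corresponding to $\{0,a\}$.

Fix $i$, and take $\psi_\nu$ as in Lemma 2.3.1. Using retractions $[m]\to e_l$, choose $\tau_\nu\in C_{m,\dots,m}$ with $\tau_\nu(e)=\psi_\nu$. Let $T$ be the translation of index $i$ with these parameters.

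The simplices $T\sigma$ and $T\sigma'$ agree on $e$, and on every cube where $\sigma$ and $\sigma'$ agree. By induction and (3), $r_i\,\delta(\sigma,\sigma')=0$. Summing over $i$ gives the result. ∎

The converse needs no hypothesis on the variety. The construction below is a variant of the fundamental $n$-fold groupoid of Blanc and Paoli [BP]. We give it in a form that visibly preserves products.

**Proposition 2.3.3.** *For any variety $\mathcal V$, every $n$-truncated simplicial $\mathcal V$-algebra $X$ is weakly equivalent to the nerve of an $n$-fold category in $\mathcal V$.*

*Proof.* Since $\operatorname{Ex}^\infty$ preserves finite products, we may assume that $X$ is a Kan complex.

For $p=(p_1,\dots,p_n)$, let $D(p)$ be the simplex $\Delta^{p_1}\star\dots\star\Delta^{p_n}$. Let $J(p)\subset D(p)$ be the join of the $0$-skeleta. It is homotopy equivalent to a wedge of $(n-1)$-spheres, and it is contractible if some $p_j$ is zero.

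For $f:J(p)\to X$, let $R(p)_f$ be the fibre over $f$ of the Kan fibration $X^{D(p)}\to X^{J(p)}$. Put
$$R(p)=\coprod_fR(p)_f,\qquad Q(p)=\pi_0R(p).$$
Each non-empty $R(p)_f$ is equivalent to a product of $n$-fold loop spaces of $X$. So $R(p)\to Q(p)$ is a weak equivalence.

*$Q$ is an $n$-fold category.* Fix a direction $j$ with $p_j\ge2$. Replacing $\Delta^{p_j}$ by its spine gives a contractible subcomplex of $D(p)$ containing $J(p)$. Hence $R(p)_f$ is equivalent to the iterated fibre product of the corresponding spaces for the edges of the spine, over those for its vertices. The maps involved are fibrations, and the spaces for the vertices are contractible. So $\pi_0R(p)_f$ is the product of the sets $\pi_0$ for the edges. Moreover, $f$ itself amounts to a compatible family of restrictions to the edges. This is the Segal condition.

*The nerve of $Q$ is equivalent to $X$.* We have $R(s,\dots,s)_q=\operatorname{Hom}(B_q^s,X)$, where
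$$B_q^s=\big(D(s,\dots,s)\times\Delta^q\big)\amalg_{J(s,\dots,s)\times\Delta^q}J(s,\dots,s).$$
For fixed $q$, the cosimplicial simplicial set $B_q^\bullet$ has weakly contractible terms. Its two cofaces $B_q^0\to B_q^1$ agree on no vertex, so it is Reedy cofibrant [BK, X.4.2]. It is therefore a cosimplicial resolution of the point, as is $\Delta^\bullet$.

Any map between such resolutions induces a weak equivalence on $\operatorname{Hom}(-,X)$ [Hi, Corollary 16.5.5]. Apply this to the inclusion $\Delta^\bullet\to B_0^\bullet$ of the first factor, and to the projections $B_q^\bullet\to B_0^\bullet$. Since diagonals preserve levelwise weak equivalences, we obtain weak equivalences
$$X\leftarrow\operatorname{Hom}(B_0^\bullet,X)\to\operatorname{diag}R\to\operatorname{diag}Q.$$
These maps are natural, and all the terms preserve finite products in $X$. So this is a zigzag of simplicial $\mathcal V$-algebras. ∎

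## 3. Strict ω-categories in a variety

### 3.1. Nerves and linearization

**3.1.1.** Let $N$ be the Street nerve. It preserves products and filtered colimits. A functor is a *Thomason equivalence* if its Street nerve is a weak equivalence.

Let $C$ be an $n$-category, with $n$ finite. Its multinerve is defined inductively by
$$C_{p,q}=\coprod_{x_0,\dots,x_p}C(x_0,x_1)_q\times\dots\times C(x_{p-1},x_p)_q,\qquad q=(q_1,\dots,q_{n-1}).$$
This embeds $n$-categories fully faithfully in $n$-fold categories. Ara and Maltsiniotis [AM] proved that the diagonal of the multinerve and the Street nerve are naturally isomorphic in the homotopy category.

For fixed $q$, let $C^q$ be the category whose nerve is $C_{\bullet,q}$. Its objects are those of $C$, and its set of arrows from $x$ to $y$ is $C(x,y)_q$. A functor $C\to C'$ is therefore a Thomason equivalence as soon as all the functors $C^q\to C'^q$ are.

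**3.1.2.** Let $C$ be an ω-category. The group $(\lambda C)_m$ is generated by symbols $[a]$, one for each $m$-cell $a$, subject to the relations
$$[a*_jb]=[a]+[b]\qquad(0\le j<m).$$
The differential is target minus source.

The functor $\lambda$ has a right adjoint $\mu$ [St]. An $m$-cell of $\mu K$ is a family of chains $c_j^\pm\in K_j$, for $0\le j\le m$, such that $c_m^-=c_m^+$ and $dc_j^\pm=c_{j-1}^+-c_{j-1}^-$. We use three standard facts.

* The functor $\mu$ induces an equivalence between chain complexes and ω-categories in abelian groups [Bo].
* Each $\mu K$ is a strict ω-groupoid, and $(\mu K)_m/(\mu K)_{m-1}=K_m$.
* The functor $\lambda$ sends the orientals to the normalized chain complexes of the simplices [St]. So $N\mu K$ is the simplicial abelian group associated with $K$ by the Dold–Kan correspondence.

**3.1.3.** For a category $D$, put $M(D)=(\lambda D)_1$. The kernel of the differential $M(D)\to\mathbb Z[\operatorname{Ob}D]$ is $H_1(ND)$. If $D$ is connected and has a Taylor operation, this kernel is $\pi_1(ND)$, by Lemma 1.2.1. With a suitable orientation, $\delta(g,g')=[g]-[g']$ for parallel arrows.

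**Lemma 3.1.4.** *Let $D\to E\leftarrow D'$ be functors that are the identity on objects and admit sections $s,s'$. Let $P=D\times_ED'$. Suppose that $P$ is connected, and that $P$, $D$, $D'$ have Taylor operations that satisfy the same identities and commute with the projections. Then*
$$M(P)\to M(D)\times_{M(E)}M(D')$$
*is an isomorphism.*

*Proof.* Let $(f,f')$ be an arrow of $P$, with image $e$ in $E$. Put $f_0=se$ and $f_0'=s'e$. The four arrows appearing in
$$\rho=[f,f']-[f,f_0']-[f_0,f']+[f_0,f_0']$$
are parallel, so $\rho\in\pi_1(NP)$. We show that $\rho=0$.

Fix $i$. Let $T$ and $T'$ be the translations of index $i$ with parameters $(u_\nu(f,f_0),f_0')$ and $(v_\nu(f,f_0),f_0')$ respectively. For $b\in\{f',f_0'\}$ we have
$$T(f,b)=T'(f_0,b).$$
Indeed, the first components agree by $(T_i)$, and the second components are the same expression. By (3),
$$r_i\big([f,f']-[f,f_0']\big)=r_i\big([f_0,f']-[f_0,f_0']\big).$$
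So $r_i\rho=0$ for every $i$, and hence $\rho=0$.

The sections define functors $\iota:D\to P$, $\iota':D'\to P$ and $\iota'':E\to P$. Given $(a,b)\in M(D)\times_{M(E)}M(D')$ with image $c$ in $M(E)$, consider $\iota a+\iota'b-\iota''c$. This defines a right inverse to the map in the statement. It is also a left inverse, because $\rho=0$. ∎

### 3.2. $\mathrm{Ho}(n\text{-Cat}(\mathcal V))\simeq\mathrm{Ho}(n\text{-Gpd}(\mathcal V))$

Let $C$ be a connected ω-category. Let $LC$ be the component of $\mu\lambda C$ that contains the image of the unit. Let $GC\subset LC$ be the full sub-ω-category on the objects $[x]$, for $x\in\operatorname{Ob}C$.

**Theorem 3.2.1.** *Let $C$ be a connected ω-category with a Taylor operation.*

(a) *The functors $C\to GC\to LC$ are Thomason equivalences.*

(b) *The functor $C\to GC$ identifies $GC$ with $\Pi C$.*

(c) *If $C$ is an $n$-category, with $n$ finite, then $(GC)^q$ is the fundamental groupoid of $C^q$ for every $q$.*

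*Proof.* The ω-category $C$ is the filtered colimit of its maximal sub-$n$-categories, for $n\ge1$. These are connected and stable under $t$. All the constructions in the statement commute with this colimit. So we may assume that $C$ is an $n$-category.

Put $K=\lambda C$, and let $K'$ be the complex with $K'_m=K_{m+1}$ for $m\ge0$. An $(m+1)$-cell of $\mu K$ amounts to its $0$-source together with an $m$-cell of $\mu K'$. Hence $(\mu K)^q$ is the action groupoid of the homomorphism $(\mu K')_q\to K_0$ induced by the differential.

Put $M_q=M(C^q)$. The unit $C\to\mu K$ induces homomorphisms
$$\theta_q:M_q\to(\mu K')_q,$$
natural in $q$ and compatible with the maps to $K_0$. We show that they are isomorphisms.

*The functor $q\mapsto M_q$ satisfies the Segal condition in each variable.* Fix all the variables but one. Write $C^{(p)}$ for the category in which the remaining variable equals $p$. For $p\ge2$,
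$$C^{(p)}=C^{(p-1)}\times_{C^{(0)}}C^{(1)}.$$
Both functors to $C^{(0)}$ are the identity on objects and are split by degeneracies. All these categories are connected and inherit the Taylor operation. So Lemma 3.1.4 applies.

*Reduction to cells.* The target of $\theta$ also satisfies the Segal conditions, so it suffices to consider $q\in\{0,1\}^{n-1}$. If $q_j=0$, neither side depends on the later variables. So it suffices to consider $q=(1,\dots,1,0,\dots,0)$, with $m$ ones, where $0\le m\le n-1$.

Write $A_m$ for the corresponding group $M_q$. It is generated by the $(m+1)$-cells of $C$, subject only to the relations for $*_0$. In particular, $A_0=K_1$. For $m\ge1$, the group $A_{m-1}$ embeds in $A_m$ as a direct summand, generated by identity cells. By induction, it suffices to show that the natural surjection
$$A_m/A_{m-1}\to K_{m+1}$$
is injective. In other words, we must show that the relations for $*_j$, with $1\le j\le m$, hold in $A_m/A_{m-1}$.

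*The higher compositions become additive.* In a simplicial abelian group satisfying the Segal condition, every $2$-simplex $z$ equals
$$s_0d_0z+s_1d_2z-s_0s_0d_0d_2z,$$
since both have the same faces $d_0$ and $d_2$. Therefore
$$d_1z=d_0z+d_2z-s_0d_0d_2z.$$
Apply this in the variable $q_j$ to the element defined by a pair $a,b$ of $*_j$-composable $(m+1)$-cells. It says that $[a*_jb]-[a]-[b]$ is minus the class of an identity cell, which lies in $A_{m-1}$. So all the $\theta_q$ are isomorphisms.

*Conclusion.* Take the kernels of the maps to $K_0$. By 3.1.3, the functor $C^q\to(LC)^q$ induces an isomorphism on fundamental groups. Its target is a connected groupoid, and $(GC)^q$ is the full subgroupoid on the objects of $C^q$. This proves (c).

By Corollary 2.2.1(a), the nerve of $C^q$ is $1$-truncated. So the functors $C^q\to(GC)^q\to(LC)^q$ are weak equivalences. By 3.1.1, this proves (a).

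Finally, a functor from $C$ to an ω-groupoid lands in its maximal sub-$n$-groupoid $H$. Each $H^q$ is a groupoid. By (c), the functors $C^q\to H^q$ factor uniquely through $(GC)^q$, naturally in $q$. Since the multinerve is fully faithful, this proves (b). ∎

*Proof of Theorem 2.* The simplicial set $NLC$ is a component of the simplicial abelian group $N\mu\lambda C$. So the formula for $NC$ follows from Theorem 3.2.1(a).

Now let $\mathcal V$ have a Taylor term, and let $C$ be an $n$-category in $\mathcal V$, with $1\le n\le\omega$. Applying Theorem 3.2.1 to each component, we see that $\Pi C$ is an $n$-groupoid and that $C\to\Pi C$ is a Thomason equivalence.

Every finite power of $C$ has a Taylor operation, and fundamental groupoids preserve finite products. By (c), followed by a filtered colimit if $n=\omega$, the functor $\Pi$ therefore preserves the finite powers of $C$. So $\Pi C$ is a $\mathcal V$-object, and $C\to\Pi C$ is a natural morphism of $\mathcal V$-objects. Thus $\Pi$ and the inclusion induce inverse equivalences after localization at the Thomason equivalences. This holds both for ordinary localizations and for ∞-categorical ones.

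Suppose further that $C$ is connected and *pointed*, that is, equipped with a morphism of $\mathcal V$-objects from the terminal object. The full sub-ω-groupoid of $\Pi C=GC$ on the base point is then a $\mathcal V$-subobject. It equals $\mu K$, where
$$K=\big(\cdots\to(\lambda C)_3\to(\lambda C)_2\to Z_1(\lambda C)\to0\big).$$
We obtain natural Thomason equivalences
$$C\to\Pi C\leftarrow\mu K,$$
which are isomorphisms if $C$ is a one-object groupoid.

On complexes with $K_0=0$, the functor $\mu$ to ω-categories is fully faithful. Indeed, the composition $*_0$ is then the addition, so every functor is additive. Since $\mu$ also preserves products, a $\mathcal V$-structure on $\mu K$ is the same as a $\mathcal V$-structure on $K$. The latter is the same as a structure of complex of abelian group objects of $\mathcal V$. Under $\mu$, quasi-isomorphisms correspond to Thomason equivalences. This proves the last assertion. ∎

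### 3.3. The dichotomy

**Proposition 3.3.1.** *If $\mathcal V$ has no Taylor term, every non-empty poset $P$ is a retract of the underlying poset of an ordered $\mathcal V$-algebra.*

*Proof.* Let $F(S)$ be the free $\mathcal V$-algebra on a set $S$. Let $F^\circ(S)$ be the preimage of the generator under $F(S)\to F(\{*\})$. Its elements are the values of the idempotent terms. Theorem 1.1.3 gives a retraction $F^\circ(S)\to S$, natural in $S$.

Apply these functors degreewise to the nerve of $P$. Then $NP$ is a retract of $F^\circ(NP)$, which is a union of components of the simplicial $\mathcal V$-algebra $F(NP)$. Sending the other components to a fixed vertex makes $NP$ a retract of $F(NP)$.

Now apply the left adjoint of the nerve functor from posets to simplicial sets. It sends $NP$ to $P$. It preserves finite products, so it sends $F(NP)$ to an ordered $\mathcal V$-algebra. ∎

*Proof of Theorem 1.* Assume (1). Then (2) is Corollary 2.2.1(b). Condition (3) follows from Theorem 2.3.2 and Proposition 2.3.3. Conditions (4), (5) and (6) follow from Theorem 3.2.1, applied to each component.

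Assume that (1) fails. Every non-empty homotopy type is that of a poset, so Proposition 3.3.1 gives the last assertion of the theorem. In particular, there is an ordered $\mathcal V$-algebra $A$ whose nerve has $S^2\vee S^{n+1}$ as a retract up to homotopy.

The simplicial set $NA$ is $2$-coskeletal and is the nerve of an $n$-fold category in $\mathcal V$, but it is not $n$-truncated. So (2) and (3) fail. Since $\Pi A$ is an ordinary groupoid, (4) and (5) fail. Finally, the Hurewicz map $\pi_3\to H_3$ is injective for products of Eilenberg–Mac Lane spaces and for their retracts, but not for $S^2$. So (6) fails. ∎

For idempotent varieties we obtain an exact list.

**Corollary 3.3.2.** *Let $\mathcal V$ be a variety whose operations are all idempotent, and let $1\le n\le\omega$. The homotopy types of the connected $n$-categories in $\mathcal V$ are:*

* *all connected homotopy types, if $\mathcal V$ has no Taylor term;*
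* *the products $\prod_{1\le m\le n}K(A_m,m)$, where the $A_m$ are abelian group objects of $\mathcal V$, otherwise.*

*Proof.* In the first case, Theorem 1.1.3 makes every poset a $\mathcal V$-object, with the operations acting by projections. In the second case, every object of an $n$-category in $\mathcal V$ is a base point, by idempotence, and Theorem 2 applies. ∎

## Conclusion

Whether categorical dimension controls homotopical dimension in a variety is decided by one equational condition. That condition is much weaker than those forcing the Kan property or the invertibility of cells. It is the same condition that separates the tractable finite constraint satisfaction problems from the NP-complete ones (see [Me]).

Two questions are not settled here. First, for $n$-fold categories with $n\ge2$, we have determined which simplicial algebras are represented, but we have not proved that the nerve induces an equivalence of homotopy categories. Second, for a variety without a Taylor term, we obtain every homotopy type as a retract, but we have not determined when every simplicial algebra is weakly equivalent to the nerve of an internal category.
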